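\documentclass[leqno,11pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hk}{\widehat\kappa}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Critical parameters from complex-balanced subnetworks:\\ a short local proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider mass-action reaction networks in which some reactions are turned off. Feliu, Walcher and Wiuf showed that if the remaining system is complex-balanced and has a smaller stoichiometric subspace, then its rate parameters form a Tikhonov--Fenichel parameter value (TFPV), and TFPVs are Zariski dense in the corresponding coordinate subspace. We derive both assertions from one sum of squares at one equilibrium. The only results quoted are the implicit function theorem and the Jacobian criterion. The theorem for weakly reversible networks of deficiency zero then follows by linear algebra, and we add a converse for critical manifolds that meet the positive orthant.
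\end{abstract}

\section{Introduction}

When some reactions of a chemical network are much faster than the others, one expects the concentrations to settle near the equilibria of the fast reactions, and then to drift along them. The theorems of Tikhonov \cite{tikh} and Fenichel \cite{fenichel} turn this expectation into a reduction of dimension, provided that these equilibria form a linearly attracting manifold. Goeke, Walcher and Zerz \cite{gwz} studied the parameter values at which such a manifold appears, under the name of Tikhonov--Fenichel parameter values (TFPVs).

Feliu, Walcher and Wiuf \cite{fww} showed how to find TFPVs from the reaction graph. Their main theorem \cite[Theorem 3.11]{fww} yields a TFPV whenever turning off reactions leaves a complex-balanced system of larger codimension, and places a whole coordinate subspace in the Zariski closure of the TFPVs. In deficiency zero the hypotheses become purely graphical \cite[Theorem 3.12]{fww}. The associated reduced equations were determined by Feliu, Kruff and Walcher \cite{fkw}.

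The proofs in \cite{fww} are brief because they draw on a good deal of theory. The dimension of the critical manifold comes from the global description of the positive equilibria by Horn and Jackson \cite{horja}. Attractivity comes from the linear stability of complex-balanced equilibria (see Johnston \cite{johnston} and Feinberg \cite[Theorem 15.2.2]{feinbergbook}). These facts are inserted into a characterization of TFPVs from \cite{gwz}, and Zariski density is obtained with Hurwitz determinants. The shortest proof of linear stability that we know is due to Boros, M\"uller and Regensburger \cite[Subsection 4.1]{bmr}; it passes through the Laplacian of an undirected graph and a version of Lyapunov's matrix theorem on subspaces. The deficiency zero case requires, in addition, the monotonicity of the deficiency \cite{joshi} and the existence theorem of Horn and Feinberg \cite{horn,feinberg}. The latter is usually proved with the matrix-tree theorem or Perron--Frobenius theory; see \cite{cdss} and the recent account \cite[Subsection 3.1]{liuhuang}.

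Our purpose is to give a complete proof that quotes none of these results. The point is that one never needs to know the set of equilibria. It suffices that at \emph{one} positive equilibrium the Jacobian is negative definite on the stoichiometric subspace, for some inner product. This inequality gives all the defining properties of a TFPV, and since it is an open condition, it gives Zariski density too (Proposition~\ref{prop:local}). At a complex-balanced equilibrium it follows by completing a square (Lemma~\ref{lem:square}). In deficiency zero, the surjectivity of a single linear map accounts for the passage to subnetworks, for the construction of the equilibrium, and for a converse. We use only the implicit function theorem and the Jacobian criterion, both of which are also needed in \cite{fww}.

The contribution is this shorter route; the individual ideas have precedents. The inner product and the inequality in Lemma~\ref{lem:square} are those of \cite{feinbergbook,bmr}. The identity there is a scalar form of the matrix identity in \cite{bmr}, and is the familiar formula for the Dirichlet form of a stationary Markov chain; see also Ge and Qian \cite[Appendix C]{geqian}. Yu \cite{yu} used linear stability to perturb the rate parameters of complex-balanced systems. The linear map just mentioned is the transpose of the Cayley matrix of Craciun, Dickenstein, Shiu and Sturmfels \cite[Section 2]{cdss}. The construction of an equilibrium from a positive vector in the kernel of the Laplacian goes back to \cite{horn,feinberg}, and we obtain that vector by a standard device for Markov chains.

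\medskip
Section~\ref{sec:prelim} collects the definitions. Section~\ref{sec:main} contains the local criterion, the two theorems of \cite{fww} (Theorems~\ref{thm:cb} and~\ref{thm:zero}), the converse (Proposition~\ref{prop:converse}), and some examples.

\section{Preliminaries}\label{sec:prelim}

For $x\in\R^n$ and $y\in\N_0^n$ we write $x^y=x_1^{y_1}\cdots x_n^{y_n}$. A dot denotes the standard scalar product, and a vector is \emph{positive} if all its entries are. The \emph{minimal coordinate subspace} containing $\kappa\in\R^m$ consists of the vectors that vanish in every coordinate in which $\kappa$ vanishes.

\subsection{Reaction networks}

A \emph{reaction network} $G$ on $n$ species is a directed graph without loops on nodes $1,\dots,d$, which are labelled by distinct \emph{complexes} $y_1,\dots,y_d\in\N_0^n$. Each of its $m$ edges $j\to\ell$ is a \emph{reaction} and carries a rate parameter $\kappa_{\ell j}\ge0$. We collect these in $\kappa\in\R^m_{\ge0}$, and put $\kappa_{\ell j}=0$ when there is no such edge. Mass-action kinetics gives the system
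\begin{equation}\label{eq:ode}
\dot x=h(x,\kappa):=\sum_{j\to\ell}\kappa_{\ell j}\,x^{y_j}\,(y_\ell-y_j),\qquad x\in\R^n_{\ge0}.
\end{equation}

The \emph{stoichiometric subspace} of a network is spanned by the vectors $y_\ell-y_j$ of its reactions, and its codimension in $\R^n$ is the \emph{codimension} of the network. Throughout, $s^*$ denotes the codimension of $G$. A network of codimension $s$ with $r$ connected components has \emph{deficiency}
\[
\delta=d-r-(n-s).
\]
It is \emph{weakly reversible} if every connected component is strongly connected.

Let $G(\kappa)$ be the network that keeps all nodes of $G$, but only the reactions with $\kappa_{\ell j}>0$, and let $S(\kappa)$ be its stoichiometric subspace. Then $h(\cdot,\kappa)$ takes its values in $S(\kappa)$. Hence its Jacobian $D_1h(x,\kappa)$ maps $\R^n$ into $S(\kappa)$, for every $x$.

A point $z\in\R^n_{>0}$ is \emph{complex-balanced} for $\kappa$ if the numbers $\rho_j=z^{y_j}$ satisfy
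\begin{equation}\label{eq:node}
\sum_{\ell}\kappa_{\ell j}\,\rho_j=\sum_{\ell}\kappa_{j\ell}\,\rho_\ell,\qquad j=1,\dots,d.
\end{equation}
Comparing the coefficients of each $f_j$, one sees that this is the same as
\begin{equation}\label{eq:cb}
\sum_{j\to\ell}\kappa_{\ell j}\,z^{y_j}\,(f_\ell-f_j)=0\qquad\text{for all } f\in\R^d.
\end{equation}
Taking for $f_j$ any fixed coordinate of $y_j$ shows that $h(z,\kappa)=0$.

\subsection{Tikhonov--Fenichel parameter values}

We recall \cite[Definition 2.5]{fww} for system \eqref{eq:ode}.

\begin{definition}\label{def:tfpv}
A parameter $\hk\in\R^m_{\ge0}$ is a \emph{TFPV for dimension} $s>s^*$ if it has the following properties.
\begin{enumerate}[(i)]
\item The zero set of $h(\cdot,\hk)$ in $\R^n_{\ge0}$ has an irreducible component $Z$ of dimension $s$.
\item For all $x$ in some Zariski open subset $\widetilde Z\subseteq Z$ (the \emph{critical manifold}),
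\[
\rank D_1h(x,\hk)=n-s\qquad\text{and}\qquad \R^n=\ker D_1h(x,\hk)\oplus\im D_1h(x,\hk).
\]
\item At some $x_0\in\widetilde Z$, every non-zero eigenvalue of $D_1h(x_0,\hk)$ has negative real part.
\end{enumerate}
The Zariski closure of the set of TFPVs for dimension $s$ is denoted by $W_s$.
\end{definition}

In \cite{fww} the definition is stated for $s<n$. In the results below, this restriction only excludes the trivial parameter $\hk=0$, for which (i)--(iii) hold with $s=n$.

Irreducible components enter only through the \emph{Jacobian criterion} \cite[Proposition 3.3.10]{bcr}:
\begin{quote}
Let $V\subseteq\R^n$ be the zero set of $n-s$ real polynomials whose gradients at $z\in V$ are linearly independent. Then $z$ lies on exactly one irreducible component of $V$, and this component has dimension $s$.
\end{quote}
For positive $z$ the conclusion also holds for $V\cap\R^n_{\ge0}$. Indeed, a small neighborhood of $z$ in $V$ is then an $s$-dimensional manifold that lies in the orthant and in this component, and so is Zariski dense in the component.

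\section{TFPVs from subnetworks}\label{sec:main}

\subsection{A local criterion}

We first reduce everything to an inequality at a single point.

\begin{proposition}\label{prop:local}
Let $\hk\in\R^m_{\ge0}$ be such that $S=S(\hk)$ has codimension $s>s^*$, and let $C$ be the minimal coordinate subspace containing $\hk$. Assume that for some $z\in\R^n_{>0}$ and some inner product on $\R^n$,
\begin{equation}\label{eq:neg}
h(z,\hk)=0\qquad\text{and}\qquad \ip{u}{D_1h(z,\hk)\,u}<0\quad\text{for all } u\in S\setminus\{0\}.
\end{equation}
\begin{enumerate}[(a)]
\item The parameter $\hk$ is a TFPV for dimension $s$, with a critical manifold through $z$.
\item Every $\kappa\in C$ close to $\hk$ is a TFPV for dimension $s$, and $C\subseteq W_s$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Write $J(x)=D_1h(x,\hk)$. Wherever the restriction $J(x)|_S\colon S\to S$ is invertible, we have $\im J(x)=S$ and $\ker J(x)\cap S=\{0\}$, hence both equalities in (ii). By \eqref{eq:neg} it is invertible at $z$. The Jacobian criterion, applied to the $n-s$ coordinates of $h(\cdot,\hk)$ in a basis of $S$, therefore gives a component $Z\ni z$ as in (i), and (ii) holds on
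\[
\widetilde Z=\{x\in Z\mid \det (J(x)|_S)\ne0\}\ni z .
\]
If $a+ib$, with $a,b\in\R^n$, is an eigenvector of $J(z)$ for an eigenvalue $\lambda\ne0$, then $a,b\in\im J(z)=S$, and
\[
(\operatorname{Re}\lambda)\,\big(\ip aa+\ip bb\big)=\ip{a}{J(z)a}+\ip{b}{J(z)b}<0 .
\]
This is (iii).

(b) The implicit function theorem, applied to the map $S\times C\to S$, $(u,\kappa)\mapsto h(z+u,\kappa)$, yields a zero $z(\kappa)$ of $h(\cdot,\kappa)$ that depends continuously on $\kappa\in C$ near $\hk$, with $z(\hk)=z$. Such $\kappa$ are non-negative and satisfy $S(\kappa)=S$. Positivity and negative definiteness are open conditions, so (a) applies to $\kappa$ and $z(\kappa)$. Finally, a non-empty open subset of $C$ is Zariski dense in $C$.
\end{proof}

\subsection{Complex-balanced subnetworks}

\begin{lemma}\label{lem:square}
If $z\in\R^n_{>0}$ is complex-balanced for $\hk$, then \eqref{eq:neg} holds for $S=S(\hk)$ and the inner product $\ip ab=\sum_{i}a_ib_i/z_i$.
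\end{lemma}

\begin{proof}
We already know that $h(z,\hk)=0$. Let $u\in S$, and put $v_{\ell j}=\hk_{\ell j}z^{y_j}$ and $p_j=\ip{y_j}{u}$. The derivative of $x^{y_j}$ at $z$ in the direction $u$ is $z^{y_j}p_j$. Therefore
\[
\ip{u}{D_1h(z,\hk)\,u}=\sum_{j\to\ell}v_{\ell j}\,p_j\,(p_\ell-p_j)
=\frac12\sum_{j\to\ell}v_{\ell j}\,(p_\ell^2-p_j^2)-\frac12\sum_{j\to\ell}v_{\ell j}\,(p_\ell-p_j)^2 .
\]
The first sum on the right vanishes, by \eqref{eq:cb} with $f_j=p_j^2$. Thus
\begin{equation}\label{eq:sos}
\ip{u}{D_1h(z,\hk)\,u}=-\frac12\sum_{j\to\ell}v_{\ell j}\,\ip{y_\ell-y_j}{u}^2 .
\end{equation}
The vectors $y_\ell-y_j$ with $v_{\ell j}>0$ span $S$, so this is negative unless $u=0$.
\end{proof}

We now have the main theorem, \cite[Theorem 3.11]{fww}.

\begin{theorem}\label{thm:cb}
Let $G$ have codimension $s^*$, and let $\hk\in\R^m_{\ge0}$. Assume that $G(\hk)$ has codimension $s>s^*$, and that there is a positive complex-balanced equilibrium for $\hk$. Then $\hk$ is a TFPV of \eqref{eq:ode} for dimension $s$, and $W_s$ contains the minimal coordinate subspace containing $\hk$.
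\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem:square} and Proposition~\ref{prop:local}.
\end{proof}

In \cite{fww} the second assumption is phrased as follows: $G(\hk)$ is weakly reversible, and its rate parameters satisfy the relations that characterize the existence of a positive complex-balanced equilibrium. Only the existence was used above, so the form of the relations plays no role.

\begin{example}
The network
\[
2X_1\xrightarrow{\kappa_1}X_1+X_2\xrightarrow{\kappa_2}2X_2\xrightarrow{\kappa_3}2X_1,\qquad X_2\xrightarrow{\kappa_4}0
\]
has codimension $0$, and turning off the last reaction raises the codimension to $1$. Complex balance then means $\kappa_1z_1^2=\kappa_2z_1z_2=\kappa_3z_2^2$, which for $\kappa_1,\kappa_2,\kappa_3>0$ has a positive solution exactly when $\kappa_2^2=\kappa_1\kappa_3$. These parameters fill only a surface in the hyperplane $\kappa_4=0$. By Theorem~\ref{thm:cb}, the whole hyperplane lies in $W_1$.
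\end{example}

\subsection{TFPVs for networks of deficiency zero}

Deficiency zero will be used in the form of an interpolation property.

\begin{lemma}\label{lem:interpolate}
Let $G$ have deficiency zero, and let $\kappa\in\R^m_{\ge0}$. Then $G(\kappa)$ has deficiency zero, and every $f\in\R^d$ can be written as
\[
f_j=y_j\cdot\xi+c_j,\qquad j=1,\dots,d,
\]
where $\xi\in\R^n$, and $c\in\R^d$ is constant on each connected component of $G(\kappa)$.
\end{lemma}

\begin{proof}
For any network of codimension $s$ with $r$ connected components, such pairs $(\xi,c)$ form a space of dimension $n+r$. The linear map $(\xi,c)\mapsto f$ has a kernel of dimension $s$, because $c_j=-y_j\cdot\xi$ is constant on the components exactly when $\xi$ is orthogonal to the stoichiometric subspace. So its rank is $n+r-s=d-\delta$, and it is onto if and only if $\delta=0$. Passing from $G$ to $G(\kappa)$ can only allow more vectors $c$, so the map remains onto.
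\end{proof}

The next statement is \cite[Theorem 3.12]{fww}, without the assumption made there that $G$ itself is weakly reversible.

\begin{theorem}\label{thm:zero}
Let $G$ have deficiency zero, and let $\hk\in\R^m_{\ge0}$. Assume that $G(\hk)$ is weakly reversible, and that its number $r$ of connected components exceeds that of $G$. Then $G(\hk)$ has codimension $n-d+r$, and $\hk$ is a TFPV of \eqref{eq:ode} for this dimension.
\end{theorem}

\begin{proof}
Both networks have deficiency zero, so $G(\hk)$ has codimension $n-d+r>s^*$. By Theorem~\ref{thm:cb}, it remains to find a positive complex-balanced point.

Consider the linear equations \eqref{eq:node} for $\hk$ on one connected component of $G(\hk)$. For any values of the unknowns, the left-hand sides and the right-hand sides have the same sum. Hence the equations are dependent, and have a non-zero solution $(q_j)$. By the triangle inequality, $\rho_j=|q_j|$ satisfies \eqref{eq:node} with $\le$ in place of $=$, and since the sums agree, equality holds throughout. If $\rho_j=0$, then \eqref{eq:node} forces $\rho_\ell=0$ for every reaction $\ell\to j$ of $G(\hk)$. By strong connectedness $q$ would vanish. So all $\rho_j$ are positive.

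Having done this on every component, write $\log\rho_j=y_j\cdot\xi+c_j$ by Lemma~\ref{lem:interpolate}, and put $z_i=e^{\xi_i}$. On each component, $z^{y_j}=e^{-c_j}\rho_j$ is a constant multiple of $\rho_j$, and therefore solves \eqref{eq:node}.
\end{proof}

This completes the proofs of the two theorems. The same lemmas show that Theorem~\ref{thm:zero} accounts for all TFPVs whose critical manifold meets the positive orthant. The first paragraph of the proof is classical \cite{feinberg,horn}.

\begin{proposition}\label{prop:converse}
Let $G$ have deficiency zero, and let $\hk$ be a TFPV for dimension $s$ such that the component $Z$ in Definition~\ref{def:tfpv} contains a positive point $z$. Then $\hk$ satisfies the assumptions of Theorem~\ref{thm:zero}, and $s=n-d+r$.
\end{proposition}

\begin{proof}
Equation \eqref{eq:cb} for $\hk$ holds when $f_j=y_j\cdot\xi$, because $h(z,\hk)=0$, and it holds trivially when $f$ is constant on the components of $G(\hk)$. By Lemma~\ref{lem:interpolate} it holds for all $f$, so $z$ is complex-balanced. Given a reaction $j\to\ell$ of $G(\hk)$, let $f$ be the indicator of the nodes that can be reached from $\ell$ in $G(\hk)$, including $\ell$. No term of \eqref{eq:cb} is negative, so all terms vanish, and $f_j=f_\ell=1$. Hence $G(\hk)$ is weakly reversible.

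By Lemma~\ref{lem:square}, $D_1h(z,\hk)$ maps onto $S(\hk)$. By the Jacobian criterion, $s=\dim Z$ is then the codimension $n-d+r$ of $G(\hk)$. As $s>s^*$, the network $G(\hk)$ has more components than $G$.
\end{proof}

\begin{example}
The reversible Michaelis--Menten network
\[
X_1+X_2\underset{\kappa_{-1}}{\overset{\kappa_1}{\rightleftharpoons}}X_3\underset{\kappa_{-2}}{\overset{\kappa_2}{\rightleftharpoons}}X_4+X_2
\]
has deficiency zero and $s^*=2$. By Theorem~\ref{thm:zero} and Proposition~\ref{prop:converse}, the TFPVs for dimension $3$ with a critical manifold meeting the positive orthant are exactly those for which one of the pairs $(\kappa_1,\kappa_{-1})$, $(\kappa_2,\kappa_{-2})$ is zero and the other is positive. If the second pair is zero, then $S$ is spanned by $u=(-1,-1,1,0)$. With $v=\kappa_1z_1z_2=\kappa_{-1}z_3$, identity \eqref{eq:sos} gives the non-zero eigenvalue directly:
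\[
-v\,\ip uu=-(\kappa_1z_1+\kappa_1z_2+\kappa_{-1}).
\]
\end{example}

\begin{example}
Positivity cannot be dropped from Proposition~\ref{prop:converse}. In the network $X_1\rightleftharpoons X_2\rightleftharpoons X_3$ from \cite[Subsection 3.4]{fww}, which has deficiency zero and $s^*=1$, keep only the two reactions that leave $X_2$. The subnetwork is connected and not weakly reversible. Nevertheless one obtains a TFPV for dimension $2$, whose critical manifold is the boundary face $x_2=0$.
\end{example}

\end{document}
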